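\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eone}{\mathrm{e}_1}
\newcommand{\rp}{\mathrm{p}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rg}{\mathrm{g}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cech}{\v{C}ech }

\title{Crackle: The Homology of Noise, One Point at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the crackle theorem of Adler, Bobrowski and Weinberger, which finds the asymptotics of the mean Betti numbers of a \cech complex built on the outliers of a power-law or exponential sample. We insert the outliers from the outermost inwards and record the change made by each. A single estimate of this change handles every Betti number and both distributions, for samples of fixed or Poisson size. It also applies to a wider class of radial densities, and shows that Gaussian noise does not crackle.
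\end{abstract}

\section{Introduction}

This paper is about the holes formed by the outlying points of a large random sample. Adler, Bobrowski and Weinberger \cite{ABW} found that, when the tail of the distribution is heavy enough, unit balls around these points keep producing homology however large the sample becomes. They named the effect \emph{crackle}. It matters in manifold learning, where one hopes to read off the homology of a manifold from a union of balls around noisy observations of it \cite{NSW}.

The main theorem of \cite{ABW} gives the exact asymptotics of the mean Betti numbers outside a large ball, for power-law noise (Theorem 2.2 of the arXiv version) and for exponential noise (Theorem 2.4). Its proof follows the method of Kahle \cite{Kahle} and Kahle and Meckes \cite{KM}, which rests on the subgraph and component counts of Penrose \cite{Penrose}. The Betti number is trapped between the number of isolated minimal cycles and that number plus a count of larger clusters. Three expectations are then evaluated for each density: minimal cycles, isolated minimal cycles, and larger clusters. With $\beta_0$ treated separately, this takes eight lemmas.

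Later work allows more general tails and supplies Poisson limits \cite{OA}, central limit theorems \cite{Owada} and strong laws \cite{OW}. All the derivations we know, including the abstract version of the method in \cite{BP}, still proceed by counting isolated components. Our aim is to prove the theorem without such counts.

\subsection{The argument in outline}

Let $\cX_n=\{X_1,\dots,X_n\}$ be an i.i.d.\ sample from a density $f$ on $\R^d$. The three densities of \cite{ABW} are
\[
f_\rp(x)=\frac{c_\rp}{1+\|x\|^\alpha}\quad(\alpha>d),\qquad
f_\re(x)=c_\re e^{-\|x\|},\qquad
f_\rg(x)=c_\rg e^{-\|x\|^2/2}.
\]
Write $B_r(x)$ for the closed ball of radius $r$ about $x$, and $B_r=B_r(0)$. The \cech complex of a finite set $Y\subset\R^d$ has a simplex for each subset of $Y$ whose unit balls have a common point. We denote its $k$-th Betti number, over any fixed field, by $\beta_k(Y)$. Given radii $R_n$, the object of study is
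\[
\beta_{k,n}=\beta_k(\cX_n\setminus B_{R_n}).
\]

Let $m$ be the least number of vertices that can carry $k$-dimensional homology:
\[
m=1\ \text{ if } k=0,\qquad m=k+2\ \text{ if } k\ge1.
\]
Insert the points in order of decreasing norm, so that $\beta_{k,n}$ is the sum of the changes they cause. When a point $x$ arrives, all the earlier points lie where the density is at most $f(x)$. If fewer than $m$ of them are near $x$, the change is \emph{exactly} the number of minimal cycles through $x$. The remaining case costs $O((nf(x))^m)$ in expectation, by the formula for a binomial moment. Integrating over $x$ gives
\[
\E\beta_{k,n}=(\gamma+o(1))\int_{\|x\|>R_n}(nf(x))^m\,dx
\]
for an explicit constant $\gamma$.

We never compute the probability that a cluster is isolated, and we need no asymptotics for larger clusters. The order of insertion makes every density ratio at most $1$. As a result the only limit taken under an integral sign involves a bounded function on a bounded set, and neither $n$ nor $R_n$ appears in it.

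\subsection{Poisson samples}

As in \cite{ABW}, all results remain true for a Poisson process of intensity $nf$, that is, for $\cX_M$ with $M$ an independent Poisson variable of mean $n$. Our proofs cover the two models together.

\subsection{Credits and caveats}

The ingredients have all been used before. Computing Betti numbers by successive insertions is the algorithm of Delfinado and Edelsbrunner \cite{DE}, and the resulting bound on differences of Betti numbers appears in \cite[Lemma 2.2]{YSA}. The effect of adding one point is a standard tool for central limit theorems \cite{PY}, and is applied to Betti numbers in the erratum to \cite{KM}. Telescoping along an ordering of space is the first step in the factorial moment expansions of \cite{Bl,BMS}. Rooting a cluster at its leftmost point is a device from \cite{Penrose}. The dominance of minimal cycles is Kahle's insight \cite{Kahle}.

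What we add is the use of the radial order, together with Lemma \ref{lem:local}, in place of the component counts. We treat only expectations, and do not recover the distributional results cited above. The theorem on the core in \cite{ABW} is independent of the crackle theorem and already has a short proof. We include it for completeness, with essentially the original argument.

\section{Results}

Throughout, $f$ is a positive, spherically symmetric density that is nonincreasing in the radius. We write $f(r)$ for its value at radius $r$, and $s_{d-1}$ for the surface area of the unit sphere in $\R^d$. The proofs are collected in Section \ref{sec:proofs}.

\subsection{The Covered Core}

Near the origin the sample is dense enough for its unit balls to leave no gaps. Put $v=(2\sqrt d)^{-d}$, fix $\epsilon>0$, and let
\[
R_n^{\mathrm c}=\begin{cases}
\Big(\dfrac{c_\rp\alpha v\,n/d}{\log n-e^{-\epsilon}\log\log n}-1\Big)^{1/\alpha} & f=f_\rp,\\[10pt]
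\log n-\log\log\log n-\log\frac{d}{c_\re v}-\epsilon & f=f_\re,\\[6pt]
\sqrt{2\big(\log n-\log\log\log n-\log\frac{d}{2c_\rg v}-\epsilon\big)} & f=f_\rg.
\end{cases}
\]

\begin{theorem}[\cite{ABW}]\label{thm:core}
Let $R_n$ be positive and increasing, with $R_n\le R_n^{\mathrm c}$ for large $n$. With probability tending to $1$, the unit balls around the points of $\cX_n\cap B_{R_n}$ cover $B_{R_n}$.
\end{theorem}

\subsection{How Radial Noise Crackles}

Fix $k\ge0$, with $m$ as above. The indicator of a minimal cycle is
\[
T_k(Y)=\ind\{|Y|=m,\ \beta_k(Y)=1\}.
\]
For $\by=(y_1,\dots,y_{m-1})\in(\R^d)^{m-1}$, let $T_k(0,\by)$ be its value on $\{0,y_1,\dots,y_{m-1}\}$, and let $y_i^1$ be the first coordinate of $y_i$. With $H=\{y\in\R^d:y^1>0\}$, set
\begin{equation}\label{eq:gamma}
\gamma_k(\lambda)=\frac1{(m-1)!}\int_{H^{m-1}}T_k(0,\by)\,e^{-\lambda\sum_i y_i^1}\,d\by .
\end{equation}
When $k=0$ there is nothing to integrate, and $\gamma_0(\lambda)=1$.

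\begin{theorem}\label{thm:general}
Suppose that, for some $\lambda\in[0,\infty)$,
\begin{equation}\label{eq:tail}
\lim_{r\to\infty}\frac{f(r+t)}{f(r)}=e^{-\lambda t}\qquad\text{for all }t>0.
\end{equation}
If $nf(R_n)\to0$, then for every $k\ge0$,
\[
\lim_{n\to\infty}\frac{\E\beta_{k,n}}{\int_{\|x\|>R_n}(nf(x))^m\,dx}=\gamma_k(\lambda).
\]
\end{theorem}

The two halves of the crackle theorem are the cases $\lambda=0$ and $\lambda=1$. We state them with their original hypotheses and constants.

\subsection{Power-Law Crackle}

\begin{theorem}[\cite{ABW}]\label{thm:power}
Let $f=f_\rp$ and $nR_n^{-\alpha}\to0$. Then
\[
\frac{\E\beta_{0,n}}{nR_n^{d-\alpha}}\to\mu_{\rp,0},\qquad
\frac{\E\beta_{k,n}}{n^{k+2}R_n^{d-\alpha(k+2)}}\to\mu_{\rp,k}\quad(k\ge1),
\]
where $\mu_{\rp,0}=s_{d-1}c_\rp/(\alpha-d)$ and
\[
\mu_{\rp,k}=\frac{s_{d-1}c_\rp^{k+2}}{(\alpha(k+2)-d)(k+2)!}\int_{(\R^d)^{k+1}}T_k(0,\by)\,d\by .
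\]
\end{theorem}

In particular $\E\beta_{k,n}\to\mu_{\rp,k}$ at the radius $R_n=n^{1/(\alpha-d/m)}$. These radii decrease with $k$, and they mark out the layers of crackle described in \cite{ABW}.

\subsection{Exponential Crackle}

\begin{theorem}[\cite{ABW}]\label{thm:exp}
Let $f=f_\re$ and $ne^{-R_n}\to0$. Then
\[
\frac{\E\beta_{0,n}}{nR_n^{d-1}e^{-R_n}}\to\mu_{\re,0},\qquad
\frac{\E\beta_{k,n}}{n^{k+2}R_n^{d-1}e^{-(k+2)R_n}}\to\mu_{\re,k}\quad(k\ge1),
\]
where $\mu_{\re,0}=s_{d-1}c_\re$ and
\[
\mu_{\re,k}=\frac{s_{d-1}c_\re^{k+2}}{(k+2)!}\int_0^\infty\!\!\int_{(\R^d)^{k+1}}T_k(0,\by)\,
e^{-(k+2)\rho-\sum_i y_i^1}\prod_{i=1}^{k+1}\ind\{y_i^1>-\rho\}\,d\by\,d\rho .
\]
\end{theorem}

For $d\ge2$, the layers now sit at the radii $\log n+\frac{d-1}{m}\log\log n$.

\subsection{No Crackle for Gaussian Noise}

\begin{theorem}[\cite{ABW}]\label{thm:gauss}
Let $f=f_\rg$, $\epsilon>0$ and $R_n=\sqrt{2\log n+(d-2+\epsilon)\log\log n}$. Then $\E\beta_{k,n}\to0$ for $0\le k\le d-1$.
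\end{theorem}

\section{Proofs}\label{sec:proofs}

Section \ref{sec:core} is not used afterwards. The proof of the crackle theorem occupies Sections \ref{sec:general} and \ref{sec:constants}.

\subsection{Covering the Core}\label{sec:core}

\begin{proof}[Proof of Theorem \ref{thm:core}]
If $R_n<1/2$, one sample point in $B_{R_1}$ suffices, and there is one with probability tending to $1$. For $R\ge1/2$, take a maximal family of disjoint balls of radius $1/4$ inside $B_R$. It has at most $(4R)^d$ members, and every point of $B_R$ is within $3/4$ of one of their centres. So $B_R$ is covered if each member contains a sample point. Each member contains a cube of volume $v$, so in either model the probability of failure is at most
\[
(4R)^d e^{-nvf(R)}.
\]
This bound increases with $R$. At $R=R_n^{\mathrm c}$, the quantity $d\log R-nvf(R)$ equals, up to $O(1)$,
\[
\tfrac d\alpha(e^{-\epsilon}-1)\log\log n,\qquad
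d(1-e^{\epsilon})\log\log n,\qquad
\tfrac d2(1-e^{\epsilon})\log\log n
\]
for $f_\rp$, $f_\re$ and $f_\rg$ respectively. All three tend to $-\infty$.
\end{proof}

\subsection{Crackle -- Inserting the Points}\label{sec:general}

Besides additivity over components, we use two facts about Betti numbers.

\begin{itemize}
\item[(a)] Adding one simplex to a complex changes $\beta_k$ by at most $1$, and only if the simplex has dimension $k$ or $k+1$. This is read off from
\[
\beta_k=\#\{k\text{-simplices}\}-\operatorname{rank}\partial_k-\operatorname{rank}\partial_{k+1}.
\]
\item[(b)] If $|Y|\le m$, then $\beta_k(Y)=T_k(Y)$, and this is nonzero only when the complex of $Y$ is connected. For $k=0$ this is trivial. For $k\ge1$, the complex is a subcomplex of a $(k+1)$-simplex, whose only $k$-cycles are the multiples of its boundary. So $\beta_k(Y)=0$ unless the complex is that boundary, in which case $\beta_k(Y)=1$.
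\end{itemize}

Edges have length at most $2$. Hence a connected set of at most $m+1$ points that contains $x$ lies in $B_{2m}(x)$.

\begin{lemma}\label{lem:local}
Let $Y\subset\R^d$ be finite and $x\notin Y$. Put
\[
D=\beta_k(Y\cup\{x\})-\beta_k(Y),\qquad
S=\sum_{W\subset Y}T_k(W\cup\{x\}),\qquad
N=|Y\cap B_{2m}(x)|.
\]
Then $|D-S|\le 3m^2\binom Nm$.
\end{lemma}

\begin{proof}
Suppose that $N<m$, and let $K$ be the vertex set of the component of $x$ in the complex of $Y\cup\{x\}$. Then $|K|\le m$, since otherwise we could grow from $x$ a connected set of $m+1$ points, forcing $N\ge m$. The other components do not affect $D$, so (b) gives
\[
D=\beta_k(K)-\beta_k(K\setminus\{x\})=T_k(K).
\]
A set $W\cup\{x\}$ that contributes to $S$ is connected and has $m$ points, so it must be $K$. Thus $S=T_k(K)=D$.

Suppose that $N\ge m$. Every simplex containing $x$, and every set contributing to $S$, lies in $B_{2m}(x)$. Using (a), we get
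\[
|D|\le\binom Nk+\binom N{k+1},\qquad 0\le S\le\binom N{m-1}.
\]
For $j\le m\le N$, each $j$-subset of an $N$-set lies in an $m$-subset, so $\binom Nj\le\binom mj\binom Nm$. Finally, $\binom mj\le m^2$ for $j=k,\,k+1,\,m-1$.
\end{proof}

Let $\eone=(1,0,\dots,0)$, and define
\[
w_r(y)=\frac{f(r\eone+y)}{f(r)}\,\ind\{\|r\eone+y\|>r\},\qquad
G(r)=\frac1{(m-1)!}\int_{(\R^d)^{m-1}}T_k(0,\by)\prod_{i=1}^{m-1}w_r(y_i)\,d\by .
\]
Since $f$ is nonincreasing, $0\le w_r\le1$. The integrand therefore lies in $[0,1]$, and it vanishes outside $(B_{2m})^{m-1}$. In particular $G$ is bounded. Write $(n)_j=n(n-1)\cdots(n-j+1)$.

\begin{lemma}\label{lem:mean}
Let $C=3m^2\vol(B_{2m})^m$. For all $n$ and $R$,
\[
\Big|\,\E\beta_k(\cX_n\setminus B_R)-(n)_m\int_{\|x\|>R}f(x)^m\,G(\|x\|)\,dx\,\Big|
\le C\,(n)_{m+1}\int_{\|x\|>R}f(x)^{m+1}\,dx .
\]
For the Poisson process, the same holds with $n^j$ in place of $(n)_j$.
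\end{lemma}

\begin{proof}
The norms of the points are almost surely distinct. Insert the points outside $B_R$ in order of decreasing norm. The changes in $\beta_k$ add up to $\beta_k(\cX_n\setminus B_R)$, and the $n$ points are exchangeable, so
\begin{equation}\label{eq:telescope}
\E\beta_k(\cX_n\setminus B_R)=\int_{\|x\|>R}nf(x)\,\E D_x\,dx .
\end{equation}
Here $D_x$, $S_x$ and $N_x$ denote the quantities of Lemma \ref{lem:local} for the point $x$ and the set $Y=\cX_{n-1}\setminus B_{\|x\|}$.

The sum $S_x$ runs over $(m-1)$-subsets of $n-1$ independent points. Since $T_k$ is invariant under isometries and $f$ is spherically symmetric,
\begin{align*}
\E S_x&=\binom{n-1}{m-1}\int T_k(0,\by)\prod_{i=1}^{m-1}f(x+y_i)\,\ind\{\|x+y_i\|>\|x\|\}\,d\by\\
&=(n-1)_{m-1}\,f(x)^{m-1}\,G(\|x\|).
\end{align*}
The count $N_x$ is binomial, with $n-1$ trials and success probability $p\le\vol(B_{2m})f(x)$. Lemma \ref{lem:local} gives
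\[
|\E D_x-\E S_x|\le3m^2\,\E\binom{N_x}{m}=3m^2\binom{n-1}{m}p^m\le C\,(n-1)_m\,f(x)^m .
\]
Substituting the last two displays into \eqref{eq:telescope} proves the first claim. For the Poisson process, condition on $M$ and use $\E(M)_j=n^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For fixed $y$ we have $\|r\eone+y\|-r\to y^1$ as $r\to\infty$. If $y^1<0$, then $w_r(y)=0$ for large $r$. If $y^1>0$ and $0<\delta<y^1$, then $w_r(y)$ eventually lies between the two ratios $f(r+y^1\pm\delta)/f(r)$, so \eqref{eq:tail} gives $w_r(y)\to e^{-\lambda y^1}$. By bounded convergence, $G(r)\to\gamma_k(\lambda)$.

Now take $R=R_n$ in Lemma \ref{lem:mean} and divide by $n^m\int_{\|x\|>R_n}f^m$. The right side is then at most $Cnf(R_n)$, which tends to $0$. The main term is $1+o(1)$ times a weighted average of the values $G(r)$, $r>R_n$. Since $nf(R_n)\to0$ forces $R_n\to\infty$, this average tends to $\gamma_k(\lambda)$.
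\end{proof}

\subsection{Crackle -- The Power-Law and Exponential Constants}\label{sec:constants}

It remains to put the constants in the form used in \cite{ABW}. Set $y_0=0$ and $\ell(\by)=\min_{0\le j<m}y_j^1$. We claim that
\begin{equation}\label{eq:root}
\gamma_k(\lambda)=\frac1{m!}\int_{(\R^d)^{m-1}}T_k(0,\by)\,
\exp\Big(-\lambda\sum_{i=0}^{m-1}\big(y_i^1-\ell(\by)\big)\Big)\,d\by .
\end{equation}
To see this, split the domain, up to a null set, into $m$ pieces according to which $y_j$ attains the minimum. The piece $j=0$ is $H^{m-1}$, where the integrand is that of \eqref{eq:gamma}. For $j\ge1$, translate all $m$ points by $-y_j$ and exchange the labels $0$ and $j$. This map is a linear involution of $(\R^d)^{m-1}$, so it preserves volume. It also preserves the integrand, and it takes piece $j$ onto piece $0$. The $m$ pieces thus contribute equally, which proves \eqref{eq:root}.

\begin{proof}[Proof of Theorem \ref{thm:power}]
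Here \eqref{eq:tail} holds with $\lambda=0$, and $nf_\rp(R_n)\to0$. As $R\to\infty$,
\[
\int_{\|x\|>R}f_\rp^m\sim s_{d-1}c_\rp^m\int_R^\infty r^{d-1-\alpha m}\,dr=\frac{s_{d-1}c_\rp^m}{\alpha m-d}\,R^{d-\alpha m}.
\]
By Theorem \ref{thm:general}, $\E\beta_{k,n}/(n^mR_n^{d-\alpha m})$ tends to $s_{d-1}c_\rp^m\gamma_k(0)/(\alpha m-d)$. By \eqref{eq:root}, this is $\mu_{\rp,k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Here \eqref{eq:tail} holds with $\lambda=1$, and $nf_\re(R_n)\to0$. As $R\to\infty$,
\[
\int_{\|x\|>R}f_\re^m=s_{d-1}c_\re^m\int_R^\infty r^{d-1}e^{-mr}\,dr\sim\frac{s_{d-1}c_\re^m}{m}\,R^{d-1}e^{-mR}.
\]
By Theorem \ref{thm:general}, $\E\beta_{k,n}/(n^mR_n^{d-1}e^{-mR_n})$ tends to $s_{d-1}c_\re^m\gamma_k(1)/m$. For $k=0$ this is $\mu_{\re,0}$. For $k\ge1$, the variable $\rho$ in the definition of $\mu_{\re,k}$ ranges over $\rho>-\ell(\by)$, and integrating $e^{-m\rho}$ over this range gives $e^{m\ell(\by)}/m$. So \eqref{eq:root} shows that $\mu_{\re,k}=s_{d-1}c_\re^m\gamma_k(1)/m$ as well.
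\end{proof}

\subsection{Crackle -- The Gaussian Tail}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
We have $nf_\rg(R_n)=c_\rg(\log n)^{-(d-2+\epsilon)/2}$. The mean number of points outside $B_{R_n}$ is therefore
\[
\nu_n=\int_{\|x\|>R_n}nf_\rg\sim s_{d-1}R_n^{d-2}\,nf_\rg(R_n)=O\big((\log n)^{-\epsilon/2}\big).
\]
Clearly $\E\beta_{0,n}\le\nu_n$. If $1\le k\le d-1$, then $d\ge2$, so $nf_\rg\le1$ outside $B_{R_n}$ for large $n$. Lemma \ref{lem:mean}, which does not require \eqref{eq:tail}, then gives $\E\beta_{k,n}\le(\sup G+C)\,\nu_n\to0$.
\end{proof}

\end{document}
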